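# RIEMANN–ROCH AND FOURIER–MUKAI DUALITY FOR QUANTIZED ABELIAN VARIETIES

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

**0.1. Plan of the paper.** In [Ma1], Manin considered a non-commutative torus $T(H,\alpha)$ with a period lattice $B$ over a complete normed field $K$. His quantized theta functions are the solutions of
$$b^*(\theta)=L_b\,\theta\,R_b^{-1},\qquad b\in B,\tag{0.1}$$
where $L_b$ and $R_b$ are monomials. Theorem 2.6.1 of [Ma1] expresses the dimension of the space of solutions as a lattice index $[H:h^-(B)]$, and shows that they are analytic under a positivity condition.

In the first section we extend this theorem to *arbitrary invertible matrices $L_b,R_b$ of entire functions*, with no positivity assumption. We prove that all cohomology groups of (0.1) are finite dimensional, that they satisfy Serre duality, and that
$$\sum_i(-1)^i\dim H^i=\int \operatorname{ch}(L)\operatorname{ch}(R)^\vee .\tag{0.2}$$
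The Chern characters are explicit expressions in the logarithmic derivatives of the multipliers. Moreover, every solution whose coefficients grow at most exponentially is entire (Theorem 1.4).

In the second section we determine the category in which these theta functions are morphisms. For every unitary $\alpha$, perfect complexes on $T(H,\alpha)/B$ are equivalent to the derived category of twisted coherent sheaves on the *commutative* Poincaré dual torus (Theorem 2.3 and Corollary 2.7.1). Both sections work over $\mathbf C$ and over non-archimedean fields.

The Appendix shows that over $\mathbf C$ the structure sheaf of $T(H,\alpha)$ is coherent only when $\alpha$ takes values in roots of unity. So perfect complexes cannot be replaced by coherent sheaves in Theorem 2.3.

**0.2. On the dimension formula.** Monomial multipliers were studied further in [Ma2] and [Ma3]. By [Ma2], Proposition 1.2.1, each of them can be untwisted to a multiplier on a commutative torus. The untwisting changes the periods in a way that depends on the monomial, so it does not apply to sums of monomials.

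Over $\mathbf C$ there is a parallel theory of Dolbeault complexes on smooth non-commutative tori. Finiteness and Riemann–Roch theorems for it are due to Polishchuk and Schwarz [PoS] in dimension one, and to Mathai and Rosenberg [MR] in general. The proof in [MR] uses Hilbert spaces and a continuous deformation to the commutative case, and neither tool is available over a $p$-adic field. We compute the index directly. The use of commutators with half-space projections goes back to the residues of Tate [Ta] and Beilinson [Be]. The passage from projections to derivations is familiar from the quantum Hall effect [BES].

Our results have three limitations. The parameter $\alpha$ is unitary, which is also the condition under which [Ma1] multiplies analytic functions. Formula (0.2) is proved for multipliers, not for all perfect complexes. Finally, it is an identity in $K$, so in characteristic $p$ it determines the Euler characteristic only modulo $p$.

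**0.3. Quantized tori and gerbes.** Mukai's duality [Muk] is expected to exchange quantizations of a torus with gerbes on the dual torus. This was proved for formal deformations in [BBP], and for dg categories of smooth modules in [Bl].

Okuda [Ok], following Soibelman's non-archimedean construction [So], described the complex quotient $T(H,\alpha)/B$ by a sheaf of algebras on a real torus. He proved the duality when $\alpha$ takes values in roots of unity. For general unitary $\alpha$ he wrote down the Poincaré kernel, stated the duality for coherent sheaves as an expectation, and asked whether Oka's coherence theorem holds. Theorem A.1 answers this question negatively in every remaining case. Theorem 2.3 proves the duality for all unitary $\alpha$, with perfect complexes in place of coherent sheaves.

## 1. Riemann–Roch theorem for quantized theta functions

**1.1. Notation.** Let $K$ be $\mathbf C$ or a complete non-archimedean field with a non-trivial norm. Let $H$ be a free abelian group of rank $n\ge1$, and let $\alpha:H\times H\to K^*$ be an alternating pairing with $|\alpha|=1$. Functions on $T(H,\alpha)$ are series $\sum a_he(h)$, multiplied by the rule $e(h)e(h')=\alpha(h,h')e(h+h')$. A point $b\in\operatorname{Hom}(H,K^*)$ acts by $b^*e(h)=h(b)e(h)$.

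Put $V=\operatorname{Hom}(H,\mathbf R)$ and $\langle h,b\rangle=\log|h(b)|$. We fix a group of periods $B\subset\operatorname{Hom}(H,K^*)$ which this pairing embeds into $V$ as a lattice. Choose a basis $b_1,\dots,b_n$ of $B$, and put $h_j=\langle h,b_j\rangle$ and $|h|=\sum|h_j|$.

A series *converges at* $x\in V$ if $\sum|a_h|e^{x(h)}<\infty$. Locally convergent series form a sheaf of algebras $\mathcal O$ on $V$, which is a subsheaf of the constant sheaf of formal series. The shift $b^*$ maps $\mathcal O(\Omega)$ onto $\mathcal O(\Omega-b)$.

Let $En=\mathcal O(V)$ be the ring of *entire functions*. Let $En'$ be the $En$-bimodule of series with $|a_h|\le Ce^{C|h|}$ for some $C$. The analytic functions of [Ma1] lie between $En$ and $En'$.

For a square matrix $a$ of series, $\tau(a)$ denotes the constant term of its trace. It is invariant under shifts, and $\tau(aa')=\tau(a'a)$.

**1.2. Definition.** *A matrix multiplier $\mathcal L=(L,R)$ consists of matrices $L_b\in GL_r(En)$ and $R_b\in GL_s(En)$, $b\in B$, such that*
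$$b^*(L_c)L_b=\beta(b,c)L_{b+c},\qquad b^*(R_c)R_b=\beta(b,c)R_{b+c}\tag{1.1}$$
*with the same cocycle $\beta:B\times B\to K^*$.*

The operators $U_b\theta=L_b^{-1}b^*(\theta)R_b$ then define an action of $B$ on $r\times s$ matrices. We put
$$H^i(\mathcal L)=H^i(B,\operatorname{Mat}_{r\times s}(En)).$$
Thus $H^0(\mathcal L)$ is the space of entire solutions of (0.1). We abbreviate $U_{b_j}$ to $U_j$.

**1.3. Chern character.** Choose a basis $\eta_1,\dots,\eta_n$ of $H$ whose dual basis $f_1,\dots,f_n$ gives $V$ the same orientation as $b_1,\dots,b_n$. Define derivations by $\partial_je(h)=f_j(h)e(h)$.

Let $B$ act on $\operatorname{Mat}_r(En)$ by $b\cdot a=L_b^{-1}b^*(a)L_b$. Differentiating (1.1), we see that
$$l_j(b)=L_b^{-1}\partial_jL_b$$
is a 1-cocycle. Differentiating twice, we see that $(b\cdot l_i(c))\,l_j(b)+(b\cdot l_j(c))\,l_i(b)$ is the coboundary of $-L_b^{-1}\partial_i\partial_jL_b$. Hence the classes of the $l_j$ anticommute, and the elements $l_j\eta_j$ commute in the graded tensor product $H^*(B,\operatorname{Mat}_r(En))\otimes\wedge^*H$. Put
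$$\operatorname{ch}(L)=\tau\Big(\prod_{j=1}^n(1+l_j\eta_j)\Big)\in\bigoplus_pH^p(B,K)\otimes\wedge^pH .$$
In characteristic zero this is $\tau(\exp\sum l_j\eta_j)$.

The operation $\vee$ multiplies the $p$-th component by $(-1)^p$. The symbol $\int$ denotes the coefficient of $\prod_j\xi_j\eta_j$, where the $\xi_j\in H^1(B,\mathbf Z)$ form the basis dual to the $b_j$.

**1.4. Theorem.** *Let $\mathcal L=(L,R)$ be any matrix multiplier.*

*a) The spaces $H^i(\mathcal L)$ are finite dimensional, and in $K$ we have*
$$\chi(\mathcal L):=\sum_{i=0}^n(-1)^i\dim H^i(\mathcal L)=\int\operatorname{ch}(L)\operatorname{ch}(R)^\vee .$$

*b) The inclusion $En\subset En'$ induces isomorphisms $H^i(\mathcal L)\cong H^i(B,\operatorname{Mat}_{r\times s}(En'))$. In particular, every theta function with entries in $En'$ is entire.*

*c) $H^i(\mathcal L)$ is dual to $H^{n-i}(\mathcal L^{-1})$, where $\mathcal L^{-1}=(R,L)$.*

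The proof is given in 1.7 and 1.8. The two preparatory subsections will also be used in the second section.

**1.5. Boxes.** A *box* is a compact set $\sigma=\sum_j[s_j,t_j]b_j\subset V$ with $s_j\le t_j$. Put $w_\sigma(h)=\max_{x\in\sigma}x(h)$. If $\sigma^+$ and $\sigma^-$ are the upper and lower faces of $\sigma$ in the direction $j$, then
$$w_\sigma(h)=w_{\sigma^\pm}(h)\ \text{ for }\pm h_j\ge0,\qquad w_{\sigma+tb_j}(h)=w_\sigma(h)+th_j.\tag{1.2}$$
Denote by $P_j$ the projection which keeps the terms of a series with $h_j\ge0$.

To allow parameters, let $N$ be the union of an increasing sequence of Banach spaces. Let $\mathcal O_N$ be the sheaf of locally convergent series whose coefficients lie in one of these spaces. Its sections along a box $\sigma$ are the series with
$$\sum_h\|a_h\|\,e^{w_\sigma(h)+\delta|h|}<\infty\quad\text{for some }\delta>0.$$

**1.5.1. Lemma.** *For $i>0$ we have $H^i(\sigma,\mathcal O_N)=0$ and $H^i(V,\mathcal O)=0$.*

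**Proof.** Cut $\sigma$ in the direction $j$ into a lower box $\sigma'$ and an upper box $\sigma''$. If $a$ is a section along $\sigma'\cap\sigma''$, then by (1.2) $P_ja$ extends to $\sigma'$ and $(1-P_j)a$ extends to $\sigma''$. By the Mayer–Vietoris sequence and induction on $\dim\sigma$, the map $H^i(\sigma)\to H^i(\sigma')\oplus H^i(\sigma'')$ is injective for $i>0$. A given class vanishes on all boxes of a fine enough subdivision, so it is zero.

Now exhaust $V$ by boxes. The resulting inverse system $\mathcal O(\sigma)$ is equivalent to a system of Banach spaces with dense transition maps. Its $\varprojlim^1$ vanishes by the Mittag-Leffler argument, which gives the second statement. ∎

Cut $V$ into cubes with edges $b_j/m$, and call their closed faces *cells*. For a sheaf $F$, let $F_\sigma$ be its restriction to $\sigma$, extended by zero. The cellular boundary maps give a resolution
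$$0\to F\to\bigoplus_{\dim\sigma=n}F_\sigma\to\dots\to\bigoplus_{\dim\sigma=0}F_\sigma\to0.\tag{1.3}$$
Exactness is checked on stalks, where it reduces to the case $n=1$.

Take $m=1$ and $F=\operatorname{Mat}_{r\times s}(\mathcal O)$, and pass to $V/B$. By Lemma 1.5.1, $H^*(\mathcal L)$ is the cohomology of
$$C=\bigoplus_{I\subset\{1,\dots,n\}}\operatorname{Mat}_{r\times s}(\mathcal O(\sigma_I))\,\varepsilon^I,\qquad d=\sum_i(U_i-1)\varepsilon_i .\tag{1.4}$$
Here $\sigma_I=\sum_{j\notin I}[0,1]b_j$, the $\varepsilon_i$ are generators of an exterior algebra, and restrictions to smaller boxes are understood.

**1.6. Controlled matrices.** Let $S$ be a Banach $K$-algebra, not necessarily commutative. We define a category with one object $[\sigma]$ for each box. A morphism $[\sigma]\to[\sigma']$ is a matrix $(m_{hh'})_{h,h'\in H}$ over $S$ such that
$$\|m_{hh'}\|\,e^{w_{\sigma'}(h')-w_\sigma(h)}\le Ce^{-\delta|h-h'|}\tag{1.5}$$
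for some $C,\delta>0$. Adjoining finite direct sums and direct summands, we obtain an additive category $\mathcal C_S$. Restrictions, shifts, and multiplications by sections of $\mathcal O$ are morphisms in it.

If $N$ is an increasing union of Banach right $S$-modules, then $[\sigma]\mapsto\mathcal O_N(\sigma)$ is an additive functor on $\mathcal C_S$. We call it the *realization* with coefficients in $N$.

A single index $h$ cuts out a summand of $[\sigma]$ with endomorphism ring $S$. Summands of finite sums of these objects will be called *finite*. They form the category of finitely generated projective $S$-modules, on which realization is the functor $N\otimes_S-$.

Let $\mathcal I_j$ be the ideal of morphisms which satisfy (1.5) with an additional factor $e^{-\delta|h_j|}$ on the right. For a morphism in all the $\mathcal I_j$, the left side of (1.5) is $O(e^{-\delta(|h|+|h'|)})$ for some $\delta>0$. When $S=K$, such an endomorphism has a trace, namely the sum of its diagonal entries. This trace has the usual cyclic property.

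**1.6.1. Lemma.** *Let $C$ be a bounded complex in $\mathcal C_S$ which is contractible modulo each of the ideals $\mathcal I_1,\dots,\mathcal I_n$.*

*a) $C$ is homotopy equivalent to a bounded complex $F$ of finite objects.*

*b) If $S=K$ and $g\in\bigcap\mathcal I_j$ is a chain map homotopic to the identity, then $\chi(F)=\operatorname{str}g$ in $K$.*

**Proof.** a) By assumption there are chain maps $g_j\in\mathcal I_j$ homotopic to the identity. Their product $g$ lies in all the $\mathcal I_j$ and is homotopic to the identity.

Write $g=g'+g''$, where $g'$ is a large finite block of $g$. Normalize the entries of $g''$ as in (1.5) and weight them by $e^{\delta'|h-h'|}$, with $\delta'$ small. Their row sums are then less than $1/2$, so $1-g''$ is invertible in $\mathcal C_S$. Hence $1-g$ is invertible modulo the ideal $\mathcal I_0$ of morphisms factoring through finite objects. Since $1-g$ is null-homotopic, $C$ is contractible modulo $\mathcal I_0$.

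We show that this last property implies a), by induction on the length of $C$. If $C$ has one term, that term is a summand of a finite object. Otherwise let $C^k$ be the last term. Contractibility gives a finite object $F_0$ and a map $F_0\to C^k$ such that $C^{k-1}\oplus F_0\to C^k$ is split surjective. So the cone of $F_0[-k]\to C$ is homotopy equivalent to a shorter complex. This complex is again contractible modulo $\mathcal I_0$, and the induction applies.

b) Let $i:F\to C$ and $p:C\to F$ be inverse homotopy equivalences, with $1-ip=[d,s]$. Then $\operatorname{str}(g-gip)=\operatorname{str}[d,gs]=0$. Also $\operatorname{str}(gip)=\operatorname{str}(pgi)=\chi(F)$, because $pgi$ is homotopic to the identity of $F$. ∎

**1.7. Proof of Theorem 1.4 a).** Brackets denote supercommutators. Let $\iota_j$ be the contraction dual to $\varepsilon_j$.

We need two facts about supertraces on the exterior algebra. A word in the $\varepsilon_i,\iota_i$ has supertrace zero unless all $2n$ letters occur in it. On words containing each letter once, the supertrace is alternating, and $\operatorname{str}(\varepsilon_1\iota_1\cdots\varepsilon_n\iota_n)=(-1)^n$.

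*(i) A parametrix.* The complex (1.4) is the realization of a complex in $\mathcal C_K$. By (1.2),
$$s_j=\big(P_jU_j^{-1}-(1-P_j)\big)\iota_j$$
is a morphism of degree $-1$ in $\mathcal C_K$. A direct calculation gives
$$g_j:=1-[d,s_j]=P_jU_j^{-1}+(1-P_j)U_j-\sum_i[U_i,P_j](U_j^{-1}+1)\,\varepsilon_i\iota_j .$$

The first two terms lie in $\mathcal I_j$ by (1.2). An entry of $[U_i,P_j]$ can be non-zero only if $|h_j|\le|h-h'|$. Since $L$ and $R$ are entire, these entries gain a factor $e^{-T|h_j|}$ for every $T$, and this absorbs any change of a box in the direction $j$. Thus $g_j\in\mathcal I_j$.

Lemma 1.6.1 now shows that $H^*(\mathcal L)$ is finite dimensional and that $\chi(\mathcal L)=\operatorname{str}(g_1\cdots g_n)$. The trace of a matrix does not depend on the box on which it acts. So we can take the supertrace over the exterior algebra first, and obtain
$$\chi(\mathcal L)=\sum_{\pi\in S_n}\operatorname{sgn}\pi\ \operatorname{tr}\prod_{j=1}^n[U_{\pi(j)},P_j](U_j^{-1}+1).$$

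We will twice use the following remark. *A Laurent series which converges on $(K^*)^n$ and takes only countably many values is constant.* Indeed, a non-constant series in one variable has countable fibres, whereas $K^*$ is uncountable.

Multiplying $L$ by a character of $B$ replaces $U_j$ by $z_jU_j$, with arbitrary $z_j\in K^*$. The last formula becomes a Laurent polynomial in $z$ with values in the image of $\mathbf Z$. It is therefore equal to its constant term:
$$\chi(\mathcal L)=\sum_\pi\operatorname{sgn}\pi\ \operatorname{tr}\prod_{j=1}^n[U_{\pi(j)},P_j]\,U_j^{-1}.\tag{1.6}$$

*(ii) Moving the hyperplanes.* For $v\in V$ let $P_v$ be the projection onto the terms with $v(h)\ge0$, so that $P_j=P_{b_j}$. For a basis $v_1,\dots,v_n$ of $V$ put
$$D=\sum_iU_i\varepsilon_i,\qquad\kappa_j=U_j^{-1}\iota_j,\qquad A_j=[D,P_{v_j}].$$
Then $D^2=0$, $[D,A_j]=0$ and $[D,\kappa_j]=1$. For $v_j=b_j$, the right side of (1.6) is
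$$(-1)^n\operatorname{str}(A_1\kappa_1\cdots A_n\kappa_n).\tag{1.7}$$

All matrices occurring here have entries $O(e^{C|h|-T|h-h'|})$ for a fixed $C$ and every $T$. A commutator with $P_v$ gains a further factor $e^{-T|v(h)|}$. So a product containing such a commutator for each $v_j$ has an absolutely convergent trace, invariant under cyclic permutations. This remains true if the $j$-th commutator is replaced by $P_{v_j'}-P_{v_j}$ with $v'_j$ close to $v_j$, because $|h|\le C\sum_{i\ne j}|v_i(h)|$ on the support of this difference.

Let $Y$ be such a product, made of some $A$'s, some $\kappa$'s and one more factor $Z$, and containing $n$ letters $\iota$ in all. Expand the identity $\operatorname{str}[D,Y]=0$ by the Leibniz rule. The terms in which $D$ meets a $\kappa$ contain only $n-1$ letters $\iota$, so they vanish. Hence *the product with $[D,Z]$ in place of $Z$ has supertrace zero.*

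First take $Z=P_{v'_j}-P_{v_j}$. This shows that (1.7) is a locally constant function of the basis. Bases of a given orientation form a connected set, so we may put $v_j=f_j$.

Next take $Z=[\kappa_i,P_{v_j}]$. Since $[\kappa_i,A_j]=-[D,Z]$, the $\kappa$'s in (1.7) may be moved to the right, with the usual signs. We obtain
$$\chi(\mathcal L)=\sum_\pi\operatorname{sgn}\pi\ \operatorname{tr}\big([U_{\pi(1)},P_{f_1}]\cdots[U_{\pi(n)},P_{f_n}]\,U_1^{-1}\cdots U_n^{-1}\big).\tag{1.8}$$

*(iii) Counting lattice points.* Expand all $L_{b_i}^{\pm1}$ and $R_{b_i}^{\pm1}$ in (1.8) into monomials with constant matrix coefficients. The resulting sum converges absolutely.

Let $M$ be a monomial term of $U_i$ which shifts exponents by $k\in H$. On terms with exponent $h$, the operator $[M,P_{f_j}]$ equals $M$ multiplied by a number $0$ or $\pm1$, which depends only on $f_j(h)$. The sum of these numbers over $f_j(h)\in\mathbf Z$ is $-f_j(k)$. On the other hand, $[M,\partial_j]=-f_j(k)M$.

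In a product of monomial terms in (1.8), the shifts by periods cancel. Apart from the factors $0,\pm1$, such a product has the form
$$\theta\mapsto a\,e(k)\,\theta\,e(k')\,a'$$
with constant matrices $a,a'$. Its trace vanishes unless $k'=-k$.

Now replace $L$ by $y^*(L)$, where $y\in\operatorname{Hom}(H,K^*)$. This gives a multiplier again, and the term above is multiplied by $k(y)$. By the remark in (i), we may keep only the terms with $k=k'=0$.

Such a term acts in the same way at every exponent, with trace $\operatorname{tr}a\cdot\operatorname{tr}a'$. Since the $f_j$ are integral coordinates on $H$, the sum over $h$ is the product of the $n$ one-dimensional sums computed above. Thus in (1.8) we may replace $P_{f_j}$ by $\partial_j$ and, at the same time, $\operatorname{tr}$ by the trace $\tau\otimes\tau$ on the algebra $\operatorname{Mat}_r(En)\otimes\operatorname{Mat}_s(En)^{op}$ of two-sided multiplications.

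*(iv) Conclusion.* Put $l'_j(b)=R_b^{-1}\partial_jR_b$. Then
$$a_j(b):=[U_b,\partial_j]U_b^{-1}=l_j(b)\otimes1-1\otimes l'_j(b).$$
The formula obtained in (iii) says that $\chi(\mathcal L)$ is the value of $(\tau\otimes\tau)(a_1\cup\dots\cup a_n)$ on the fundamental cycle $\sum_\pi\operatorname{sgn}\pi\,[b_{\pi(1)}|\dots|b_{\pi(n)}]$ of $B$. In other words,
$$\chi(\mathcal L)=\int(\tau\otimes\tau)\prod_j(1+a_j\eta_j).$$
We have $1+a_j\eta_j=(1+l_j\eta_j)(1-l'_j\eta_j)$, and all these factors commute in cohomology. So the right side is $\int\operatorname{ch}(L)\operatorname{ch}(R)^\vee$. ∎

**1.8. Proof of Theorem 1.4 b) and c).** Let $W_j$ be the space of $r\times s$ matrices of series whose coefficients are summable against
$$\exp\Big(-T\sum_{i\le j}|h_i|+T'\sum_{i>j}|h_i|\Big)$$
for some $T$ and all $T'$. These are $B$-modules, with $W_0=\operatorname{Mat}(En)$ and $W_n=\operatorname{Mat}(En')$. For b) it suffices to show that $U_j-1$ is bijective on $W_j/W_{j-1}$, since this quotient then has no cohomology.

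For an open interval $J$, let $W(T,J)$ be defined by summability against
$$\exp\Big(-T\sum_{i<j}|h_i|+xh_j+T'\sum_{i>j}|h_i|\Big)$$
for all $x\in J$ and all $T'$. It is a Fréchet space in which Laurent polynomials are dense, and $U_j$ maps it isomorphically onto $W(T,J-1)$.

Let $W^+$ be the union of the spaces $W(T,(t,\infty))$, and $W^-$ the union of the spaces $W(T,(-\infty,t))$. Splitting series with $P_j$ gives $W_j=W^++W^-$, and convexity gives $W^+\cap W^-=W_{j-1}$. By symmetry it is enough to treat $W^+/W_{j-1}$.

Suppose $\theta\in W(T,(t,\infty))$ and $\theta-U_j\theta\in W(T,\mathbf R)$. By induction, $\theta\in W(T,(t-m,\infty))$ for all $m$. This proves injectivity.

Now let $\varphi\in W(T,(t,\infty))$. Choose Laurent polynomials $\varphi_m$ so close to $U_j^m\varphi$ that, for each $k$, the tail $m\ge k$ of
$$\theta=\sum_{m\ge0}(U_j^m\varphi-\varphi_m)$$
converges in $W(T,(t-k,\infty))$. Then $(1-U_j)\theta-\varphi$ lies in all these spaces, hence in $W_{j-1}$. This proves surjectivity, and b) follows.

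The pairing $\tau(\theta\theta')$ identifies the topological dual of $\operatorname{Mat}_{r\times s}(En)$ with $\operatorname{Mat}_{s\times r}(En')$. It is invariant for the actions defined by $\mathcal L$ and $\mathcal L^{-1}$. The Koszul complex computing $H^*(\mathcal L)$ consists of Fréchet spaces of countable type, and its differentials have closed images by a). The Hahn–Banach theorem holds for such spaces over non-archimedean fields too ([PGS], Ch. 4). So the dual complex has the dual cohomology. The dual complex is the Koszul complex of $\operatorname{Mat}_{s\times r}(En')$, and c) follows from b). ∎

**1.9. Monomial multipliers.** A multiplier of [Ma1] has $r=s=1$ and
$$L_b=\psi(b)(b,b)e(h_{b,l}),\qquad R_b=e(h_{b,r}).$$
Here $l_j(b)=f_j(h_{b,l})$. Theorem 1.4 gives $\chi(\mathcal L)=\det h^-$, where $h^-=h_l-h_r:B\to H$ is written in the bases $(b_j)$ and $(\eta_j)$.

For an ample multiplier, the form $\langle h^-_b,b\rangle=2\log|(b,b)|$ is positive definite, so $\det h^-=[H:h^-(B)]$. In this case the untwisting of [Ma2] identifies $H^i(\mathcal L)$ with the cohomology of an ample line bundle on an abelian variety, which vanishes for $i>0$. We recover the dimension formula of [Ma1], Theorem 2.6.1, for ample multipliers.

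## 2. Fourier–Mukai duality for quantized abelian varieties

**2.1. Perfect complexes.** Fix, in addition to the data of 1.1, a cocycle $\beta$ on $B$ with $|\beta|=1$. Denote the whole datum by $X$.

A *module on $X$* is a sheaf $E$ of left $\mathcal O$-modules on $V$, with isomorphisms $u_b:E(\Omega)\to E(\Omega-b)$ such that
$$u_b(am)=b^*(a)u_b(m),\qquad u_bu_c=\beta(b,c)u_{b+c}.$$
These are twisted sheaves of modules on the compact torus $V/B$, so the usual derived functors are available. For $\beta=1$ and $K=\mathbf C$ they are the modules considered in [Ok], up to the exchange of left and right.

A complex is *perfect* if it is locally quasi-isomorphic to a bounded complex of direct summands of free $\mathcal O$-modules of finite rank. Perfect complexes form a full subcategory $\operatorname{Perf}(X)$ of the derived category.

A family $L$ satisfying (1.1) defines a module $E_L=\mathcal O^r$ of row vectors, with $u_bv=b^*(v)L_b$. By Lemma 1.5.1,
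$$\operatorname{Ext}^i(E_L,E_R)=H^i(\mathcal L).\tag{2.1}$$
Composition of morphisms is the partial multiplication of theta functions.

**2.2. The Poincaré kernel.** Consider the algebra generated by the $e(h)$ and the $u_b$, with their twisted multiplication rules and the relation
$$u_be(h)=h(b)\,e(h)u_b .$$
It is unchanged if we interchange $(H,\alpha)$ with $(B,\beta)$ and invert the pairing $h(b)$. This defines the *dual* $\widehat X$, and extends the Poincaré duality of [Ma1], 1.1.3.

Explicitly, $\widehat V=\operatorname{Hom}(B,\mathbf R)$ contains $H$ through $h\mapsto-\langle h,\cdot\rangle$. It carries the sheaf $\widehat{\mathcal O}$ of locally convergent series in the $u_b$. Modules on $\widehat X$ are $\widehat{\mathcal O}$-modules with operators $e(h)$.

Let $\mathcal P$ be the sheaf on $\widehat V\times V$ of locally convergent series $\sum a_{b,h}u_be(h)$. It is an $(\widehat{\mathcal O},\mathcal O)$-bimodule. Left multiplication by $e(h)$ covers a translation of $\widehat V$, and right multiplication by $u_b$ covers a translation of $V$.

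For a module $E$ on $X$, the maps $p\otimes m\mapsto pu_b^{-1}\otimes u_bm$ define an action of $B$ on $\mathcal P\otimes_{\mathcal O}E$. So this sheaf descends to $\widehat V\times V/B$. Let $q$ be the projection along $V/B$, and put
$$\Phi(E)=Rq_*(\mathcal P\otimes^{\mathbf L}_{\mathcal O}E).$$
This is a complex of modules on $\widehat X$. Symmetrically, the sheaf $\widehat{\mathcal P}$ of series $\sum a_{h,b}e(h)u_b$ and the projection $\widehat q$ along $\widehat V/H$ define a functor $\widehat\Phi$ in the opposite direction.

**2.3. Theorem.** *For arbitrary unitary $\alpha$ and $\beta$, the functor $\Phi$ is an equivalence $\operatorname{Perf}(X)\to\operatorname{Perf}(\widehat X)$. Its quasi-inverse is $\widehat\Phi[n]$.*

By symmetry, it suffices to prove that $\Phi$ preserves perfect complexes and that $\widehat\Phi\Phi\cong[-n]$. This occupies 2.4–2.6.

**2.4. Cellular models.** Let $E$ be perfect. Choose the grid in (1.3) so fine that, near each cell, $E$ is quasi-isomorphic to a bounded complex of summands of free modules.

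By a *cellular module* we mean a family of $\mathcal O(\sigma)$-modules $M(\sigma)$, with compatible restriction maps to faces and operators $u_b:M(\sigma)\to M(\sigma-b)$ as in 2.1. Let $E\to J$ be an injective resolution. Then $N(\sigma)=\Gamma(\sigma,J)$ is a complex of cellular modules. By Lemma 1.5.1, $N(\sigma)$ is a perfect complex of $\mathcal O(\sigma)$-modules, and
$$\mathcal O_\sigma\otimes^{\mathbf L}_{\mathcal O(\sigma)}N(\sigma)\cong E_\sigma,\qquad \mathcal O(\sigma')\otimes^{\mathbf L}_{\mathcal O(\sigma)}N(\sigma)\cong N(\sigma')\tag{2.2}$$
for every face $\sigma'$ of $\sigma$.

**2.4.1. Lemma.** *There is a quasi-isomorphism $M\to N$, where $M$ is a bounded complex of cellular modules and each $M(\sigma)$ consists of finitely generated projective modules.*

**Proof.** Evaluation at $\sigma$ has a left adjoint. It sends a finitely generated projective $\mathcal O(\sigma)$-module to a projective cellular module. The latter is supported on the translates of $\sigma$ and their faces, and has finitely generated projective values.

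Represent $N(\sigma)$ by a bounded complex of finitely generated projective modules, for one cell $\sigma$ in each of the finitely many orbits of $n$-cells. The induced cellular complex maps to $N$. The cone of this map is acyclic on the $n$-cells and perfect on the others. Repeat the construction for the cone and the $(n-1)$-cells, and so on. After $n+1$ steps, $N$ is expressed as an iterated cone of bounded complexes of projective cellular modules of the above kind. ∎

By (1.3) and (2.2), $E$ is quasi-isomorphic to the total complex of the flat sheaves $\mathcal O_\sigma\otimes_{\mathcal O(\sigma)}M(\sigma)$. Moreover, the maps
$$\mathcal O(\sigma')\otimes_{\mathcal O(\sigma)}M(\sigma)\to M(\sigma')\tag{2.3}$$
are homotopy equivalences.

**2.5. Finiteness and base change.** Let $\mathcal Q$ be the sheaf on $V\times\widehat V\times V$ of locally convergent series
$$\sum a_{h',b,h}\;e(h')u_b\otimes e(h).$$
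Multiplication of the middle factors gives a map $\widehat{\mathcal P}\otimes_{\widehat{\mathcal O}}\mathcal P\to\mathcal Q$, and all the module structures and actions extend to $\mathcal Q$. We keep the letter $q$ for the projection along the last factor.

**2.5.1. Proposition.** *If $E$ is perfect, then $\Phi(E)$ is perfect, and the natural map*
$$\widehat{\mathcal P}\otimes^{\mathbf L}_{\widehat{\mathcal O}}\Phi(E)\to Rq_*(\mathcal Q\otimes^{\mathbf L}_{\mathcal O}E)\tag{2.4}$$
*is an isomorphism.*

**Proof.** Fix a box in $\widehat V$ with non-empty interior $\Omega$. Let $S$ be the Banach algebra of series in the $u_b$ which converge on this box. Form the total complex
$$C=\operatorname{Tot}\bigoplus_{\sigma\bmod B}[\sigma]\otimes_{\mathcal O(\sigma)}M(\sigma)$$
in $\mathcal C_S$. Its differential is composed of restrictions, right multiplications by sections of $\mathcal O$, and the identifications of cells in one orbit. The last of these are right multiplications by $u_b^{-1}$. They are the diagonal matrices $(h(b)u_b^{-1})_h$ from $[\sigma]$ to $[\sigma-b]$, and they satisfy (1.5).

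Let $y\in\Omega$. By 2.4, Lemma 1.5.1 and the properness of $q$, the stalk $\Phi(E)_y$ is the realization of $C$ with coefficients in $\widehat{\mathcal O}_y$. Similarly, the stalk of the right side of (2.4) at $(x',y)$ is the realization of $C$ with coefficients in $\widehat{\mathcal P}_{(x',y)}$.

We claim that $C$ is contractible modulo each $\mathcal I_j$. By (1.5), $P_j$ commutes with all morphisms modulo $\mathcal I_j$. So it suffices to check the claim after imposing $P_j=1$, and after imposing $P_j=0$.

Impose $P_j=1$. Let $\sigma$ be a cell which extends in the direction $j$. By (1.2), the restriction $[\sigma]\to[\sigma^-]$ becomes zero, and the restriction $[\sigma]\to[\sigma^+]$ becomes an isomorphism. Filter $C$ by the dimension of cells in the remaining directions. This filtration is termwise split. Its graded pieces are sums of shifted cones of the maps
$$[\sigma^+]\otimes_{\mathcal O(\sigma)}M(\sigma)\to[\sigma^+]\otimes_{\mathcal O(\sigma^+)}M(\sigma^+).$$
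These cones are contractible by (2.3), hence so is $C$. The case $P_j=0$ is the same, with $\sigma^-$ in place of $\sigma^+$.

By Lemma 1.6.1, $C$ is homotopy equivalent in $\mathcal C_S$ to a bounded complex $F$ of finitely generated projective $S$-modules. The matrices of this equivalence act on sections over open subsets of $\Omega$. Therefore $\Phi(E)|_\Omega\cong\widehat{\mathcal O}\otimes_SF$, which is perfect. The same equivalence identifies both sides of (2.4) over $V\times\Omega$ with $\widehat{\mathcal P}\otimes_SF$, compatibly with the map between them. ∎

**2.6. Convolution of the kernels.** The group $H$ acts on $\mathcal Q$ by
$$k:\ e(h')u_b\otimes e(h)\mapsto e(h')u_be(k)^{-1}\otimes e(k)e(h).$$
This action covers the translations of $\widehat V$, and it preserves the index $b$.

Let $\mathcal D$ be the sheaf on $V\times V$ which equals $\mathcal Ou_b$ on each graph $x=x'+b$, $b\in B$, and vanishes elsewhere. It is the kernel of the identity functor: $Rq_*(\mathcal D\otimes_{\mathcal O}E)=E$.

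Along the graph $x=x'+b$, take the $b$-th component of a section of $\mathcal Q$ and multiply it out:
$$e(h')u_b\otimes e(h)\mapsto h(b)\,e(h')e(h)\,u_b .$$
This is an $H$-invariant map $\mu:\mathcal Q\to\widehat q^{\,-1}\mathcal D$. It commutes with left and right multiplication by $\mathcal O$ and by the $u_c$. Following it by integration over the oriented torus $\widehat V/H$, we get
$$R\widehat q_*\mathcal Q\to\mathcal D[-n].\tag{2.5}$$

**2.6.1. Proposition.** *The map (2.5) is an isomorphism.*

**Proof.** The stalk of $R\widehat q_*\mathcal Q$ at $(x',x)$ is computed by the analogue of (1.4) for the cube in $\widehat V$ spanned by $\eta_1,\dots,\eta_n$. Write $Z_j$ for the action of $\eta_j$, so that the differential is $\sum(Z_j-1)\varepsilon_j$.

Measure series by their norms at $(x',x)$. On the $b$-th component, $Z_j$ multiplies the norm by $e^{t_j(b)}$, where
$$t_j(b)=(x-x'-b)(\eta_j).$$
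Since $B$ is discrete, there is $c>0$ such that each $b\ne x-x'$ satisfies $|t_j(b)|\ge c$ for some $j$. Divide these $b$ into $n$ sets accordingly. Each set gives a direct summand of the complex.

Consider the $j$-th set. On the $b$-th component, $Z_j-1$ is inverted by a geometric series, and the inverse has norm at most $Ce^{-\max(0,t_j(b))}$. This bound is uniform in $b$, and it holds on a fixed neighbourhood of $(x',x)$. On the other hand, for the faces of our cube and $j\notin I$,
$$w_{\sigma_I}(b)-w_{\sigma_{I\cup\{j\}}}(b)=\max(0,-\langle\eta_j,b\rangle)=\max(0,t_j(b))+O(1).$$
So $Z_j-1$ maps sections along $\sigma_I$ isomorphically onto sections along $\sigma_{I\cup\{j\}}$. The $j$-th summand is therefore acyclic.

There remains the component $b=x-x'$, if this vector lies in $B$. Its monomials are, up to scalars, the elements $Z_1^{m_1}\cdots Z_n^{m_n}(e(g)u_b\otimes1)$. In this basis its sections are the series in $e(g)$ and the commuting variables $Z_j$ which converge near $x'$ and near $|Z_j|=1$. Such a series vanishes at $Z_j=1$ exactly when it is divisible by $Z_j-1$, and $Z_j-1$ is not a zero divisor. Hence the Koszul complex has cohomology only in degree $n$. Evaluation at $Z=1$ identifies this cohomology with $\mathcal O_{x'}u_b$, and this evaluation is $\mu$. ∎

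**Proof of Theorem 2.3.** By Proposition 2.5.1, $\Phi$ preserves perfect complexes. By (2.4), the projection formula and Proposition 2.6.1, we have functorial isomorphisms
$$\widehat\Phi\Phi(E)\cong R\widehat q_*Rq_*(\mathcal Q\otimes^{\mathbf L}_{\mathcal O}E)\cong Rq_*(R\widehat q_*\mathcal Q\otimes^{\mathbf L}_{\mathcal O}E)\cong E[-n].$$
Interchanging $X$ and $\widehat X$ finishes the proof. ∎

**2.7. Return to commutative geometry.** Let $\beta=1$. Then the $u_b$ are the characters of the commutative analytic torus $\widehat T=T(B,1)$, taken in the sense of Berkovich when $K$ is non-archimedean. The pairing $\alpha$ defines a gerbe on $\widehat T/H$.

The logarithm map $\lambda:\widehat T\to\widehat V$ is proper. By Theorems A and B of Cartan and Kiehl [Ki], $R\lambda_*\mathcal O_{\widehat T}=\widehat{\mathcal O}$. By the same theorems and the smoothness of $\widehat T$, any bounded complex with coherent cohomology is, near a fibre of $\lambda$, quasi-isomorphic to a bounded complex of summands of free modules. So $L\lambda^*$ and $R\lambda_*$ are mutually inverse on perfect complexes, and we obtain:

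**2.7.1. Corollary.** *For every unitary $\alpha$, the category $\operatorname{Perf}(T(H,\alpha)/B)$ is equivalent to the derived category $D^b_{coh}(\widehat T/H,\alpha)$ of twisted analytic sheaves with coherent cohomology. For a matrix multiplier with $\beta=1$,*
$$H^i(\mathcal L)\cong\operatorname{Ext}^i(\Phi E_L,\Phi E_R),$$
*and products of quantized theta functions become compositions of morphisms on a commutative torus.*

**2.7.2. Remark.** Any multiplier of [Ma1] can be brought to the form $R=1$, $\beta=1$. To do so, compose $b^*$ with conjugation by $e(h_{b,r})^{-1}$. This changes the periods by points of norm one.

The operators $L_b^{-1}u_b$ then commute with each other, and on $\widehat T$ they cover the translations by $h^-(B)$. Hence the gerbe becomes trivial on $\widehat T/h^-(B)$. In particular, a quantized abelian variety which has a multiplier with $h^-(B)=H$ is derived equivalent to an ordinary analytic torus, without twisting.

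## Appendix. Oka's coherence theorem fails for non-commutative tori

Here $K=\mathbf C$. Recall that $\mathcal O$ is *coherent* if the kernel of every map $\mathcal O^m\to\mathcal O$, over any open set, is locally finitely generated. We use left modules. Right modules correspond to replacing $\alpha$ by $\alpha^{-1}$.

**A.1. Theorem.** *The sheaf $\mathcal O$ is coherent if and only if $\alpha$ takes values in roots of unity.*

The "if" part is proved in [Ok]. For the converse we need many entire idempotents. Write $En_t$ for the ring of entire functions on the two-dimensional torus with $\alpha^2(\eta_1,\eta_2)=e^{2\pi it}$.

**A.2. Lemma.** *If $t$ is irrational, then $En_t$ contains an infinite sequence of non-zero, pairwise orthogonal idempotents.*

**Proof.** We may assume $0<t<1$. As in Boca's construction of smooth projections [Bo], we use Rieffel's bimodule ([Ri]; see also [Ma3], §2).

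Let $W(z)$, $z\in\mathbf C$, be the Heisenberg operators on $L^2(\mathbf R)$. Let $\Lambda\subset\mathbf C$ be a lattice of covolume $t$, and $\Lambda^!$ its symplectic dual, of covolume $1/t$. The Schwartz space is a bimodule over the smooth tori of $\Lambda$ and $\Lambda^!$, whose parameters are $t$ and $t'=\pm1/t$. It carries two scalar products,
$${}_\Lambda\langle\varphi,\psi\rangle=\sum_{z\in\Lambda}(\varphi,W(z)\psi)\,e(z),\qquad\langle\varphi,\psi\rangle_{\Lambda^!}=\frac1t\sum_{z\in\Lambda^!}(W(z)\psi,\varphi)\,e(z).$$
The first is left linear in $\varphi$, the second is right linear in $\psi$, and
$${}_\Lambda\langle\varphi,\psi\rangle\,\zeta=\varphi\,\langle\psi,\zeta\rangle_{\Lambda^!}.\tag{A.1}$$

Let $g$ be the normalized Gaussian. We use its dual window from [Ja] and [GrL]. Let $\sigma$ be the Weierstrass sigma function of $\Lambda^!$, multiplied by a factor $e^{cz^2}$ chosen so that $|\sigma(z)|e^{-\pi t|z|^2/2}$ is periodic. Since $t<1$, the function $t\sigma(z)/z$ lies in the Fock space. The Bargmann transform gives a vector $\gamma$ with
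$$(\gamma,g)=t,\qquad|(\gamma,W(z)g)|=t\,|\sigma(z)/z|\,e^{-\pi|z|^2/2}\le Ce^{-\pi(1-t)|z|^2/2}.$$
This decay implies that $\gamma$ is a Schwartz function. Since $\sigma$ vanishes on $\Lambda^!$, we have $\langle g,\gamma\rangle_{\Lambda^!}=1$.

Put $j(a)={}_\Lambda\langle\gamma a,g\rangle$. By the Gaussian bound, $j$ maps $En_{t'}$ into $En_t$. By (A.1), $j(a)\gamma a'=\gamma aa'$. Hence $j$ is multiplicative, and it is injective because $\langle g,j(a)\gamma\rangle_{\Lambda^!}=a$. Finally $\tau(j(1))=t$, so $j(1)\ne1$.

Since $t'$ is irrational, we can iterate this construction. The images of the successive units form a strictly decreasing chain of idempotents in $En_t$. Their consecutive differences are as required. ∎

**Proof of Theorem A.1.** Suppose $\alpha$ is not torsion. We may assume $\alpha^2(\eta_1,\eta_2)=e^{2\pi it}$ with $t$ irrational. We will construct $a,c\in En$ for which the sheaf of left ideals
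$$\mathcal J=\{y\in\mathcal O\mid yc\in\mathcal Oa\}$$
has zero stalk at $0$ but is not zero.

This will prove the theorem. Indeed, if $\mathcal O$ were coherent, then $\mathcal J$ would be locally finitely generated, and the set of $x$ with $\mathcal J_x=0$ would be open. Its complement is also open, since a non-zero series has a non-zero germ wherever it is defined. This contradicts the connectedness of $V$.

It is enough to treat $n=2$. For larger $n$ take the same $a$ and $c$, and split the equation $yc=za$ according to the cosets of $\mathbf Z\eta_1+\mathbf Z\eta_2$.

The stalk $\mathcal O_0$ embeds in the irrational rotation $C^*$-algebra $\mathfrak A$, which is simple and separable. Choose:

- a dense sequence $y_i$ in the unit sphere of $\mathfrak A$;
- idempotents $p_i$ as in Lemma A.2;
- a box $\sigma\subset V$ with non-empty interior on which $x(\eta_1)\le-1$.

Fix $i$ and write $p=p_i$. Let $w=e(m\eta_1)$, where $m\to+\infty$ and $mt\to0$ modulo $1$. Then $wp-pw\to0$ in $\mathfrak A$. So for large $m$ the element $pwp$ is invertible in $p\mathfrak Ap$, with inverse bounded independently of $m$. Its spectrum in $p\mathfrak Ap$ therefore stays away from zero. Take a boundary point $\lambda$ of this spectrum, and put
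$$a_i=\lambda p-pwp .$$

The norm of $pwp$ on $\sigma$ is $O(e^{-m})$. So for large $m$ the geometric series gives an element $a_i^{-1}=pa_i^{-1}p$, convergent on $\sigma$, with $a_i^{-1}a_i=p$. Fix such an $m$.

In $p\mathfrak Ap$, the element $a_i$ is a non-invertible limit of invertible elements, so it is not left invertible. Hence $a_i+1-p$ is not left invertible in $\mathfrak A$. The GNS construction gives a representation of $\mathfrak A$ with a cyclic vector $\zeta_i$ such that
$$a_i\zeta_i=0,\qquad p\zeta_i=\zeta_i .$$
This representation is isometric, because $\mathfrak A$ is simple, and $En\,p\,\zeta_i$ is dense in it. So there is $c_i\in En\,p$ with
$$\|y_ic_i\zeta_i\|>\tfrac12\|c_i\zeta_i\|.\tag{A.2}$$

Now multiply first the $a_i$ and then the $c_i$ by small non-zero constants. We can arrange that $a=\sum a_i$ and $c=\sum c_i$ converge in $En$, and that $z=\sum c_ia_i^{-1}$ converges on $\sigma$. Since the $p_i$ are orthogonal, $za=c$. Thus $1\in\mathcal J_x$ at the interior points of $\sigma$.

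Finally, suppose $y\in\mathcal J_0$ is non-zero, and normalize it so that $\|y\|=1$ in $\mathfrak A$. Multiplying a relation $yc=z'a$ on the right by $p_i$ gives $yc_i=z'a_i$. Hence $yc_i\zeta_i=0$ for all $i$. For an index with $\|y-y_i\|<\frac12$, this contradicts (A.2). So $\mathcal J_0=0$. ∎

For $\beta=1$, the functor $\widehat\Phi$ sends the skyscraper sheaf at the origin of $\widehat T/H$ to $\mathcal O$. Thus, for non-torsion $\alpha$, the transform of a coherent sheaf need not be coherent, although it is always perfect.
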